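\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\A{{\mathcal A}}
\def\tA{\tilde{\mathcal A}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\R{{\mathcal R}}
\def\W{{\mathcal W}}
\def\tU{\tilde U}
\def\tO{\tilde\Omega}
\def\tX{\tilde X}
\def\out{{\rm out}}
\def\inn{{\rm in}}
\def\ex{{\rm ex}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{An algebraic Haag's theorem for two algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parallel half-spaces at a fixed time give an inclusion $\N\subset\M$ of von Neumann algebras. We consider massive quantum field theories in three or more spacetime dimensions whose lightest particle is a single neutral scalar. It is shown that the isomorphism class of this one subfactor, with no state and no symmetry specified, determines the mass of the particle and whether it interacts. If it interacts, the subfactor also determines the dimension of spacetime and, up to a reflection, the whole $S$-matrix. For asymptotically complete models it then determines the Poincar\'e representation and the dual net. The Bisognano--Wichmann property is assumed, but the split property is not.

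For these models the infinite family of algebras in Weiner's algebraic Haag theorem is thus reduced to two. The result is a higher dimensional analogue of his conjecture on half-sided modular inclusions. It fails in two dimensions, and it fails without interaction.
\end{abstract}

\section{Introduction}

\subsection{Haag's theorem for two algebras}

Take a quantum field at one instant and draw two parallel planes in space. The observables to the right of the first plane form a von Neumann algebra $\M$, and those to the right of the second form a subalgebra $\N$. Now forget the dynamics, the translations, the vacuum and every other notion of localization. One subfactor $\N\subset\M$ is left. Neither algebra says much by itself: in well-behaved models each is the hyperfinite factor of type III$_1$. Can their relative position tell how the field interacts?

By Haag's theorem \cite{SW}, an interacting field cannot agree with a free one on a spacelike hyperplane. Weiner \cite{We} proved an algebraic version. Under the split and Bisognano--Wichmann properties, a model is determined by the unitary equivalence class of the algebras of \emph{all} double cones based on a half-hyperplane. For chiral theories he conjectured that \emph{two} algebras suffice: a standard half-sided modular inclusion should be determined by the underlying inclusion of factors \cite[Conjecture 1.1]{We}.

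We answer the corresponding question for parallel half-spaces in spacetime dimension at least three. Suppose that two models have isomorphic inclusions $\N\subset\M$, and that the lightest particle of each is a single neutral scalar with an isolated mass shell. Theorem \ref{main} says the following.
\begin{itemize}
\item[I.] The two masses agree, and if one particle interacts, so does the other. In particular, an interacting model cannot share even these two algebras with the free field.
\item[II.] If they interact, the spacetime dimensions agree, and up to a reflection so do the $S$-matrices, for all numbers of particles.
\item[III.] If moreover both models are asymptotically complete, then up to a reflection their Poincar\'e representations and dual nets are unitarily equivalent.
\end{itemize}
So the scattering amplitudes are invariants of a subfactor. It is the interaction that makes the subfactor rigid: for free fields it cannot even distinguish four spacetime dimensions from five (Section \ref{sec:limits}).

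\subsection{Two algebras vs.\ a whole net}

That finitely many algebras can encode a model is known from the work of Wiesbrock \cite{Wi} and K\"ahler and Wiesbrock \cite{KW}. There the vacuum is part of the data, and its modular groups supply the spacetime symmetries. Weiner's theorem needs no vacuum, but its data record where each observable is localized. Here neither is given. Moreover, the modular groups of $\M$ and $\N$ do not generate the translations parallel to the two planes, so even with the vacuum these would have to be found by other means.

The closest earlier result on the bare pair of algebras that we know is due to Summers and Werner \cite{SuWe}. They showed that the maximal Bell correlation between $\N$ and $\M'$ is an invariant of the pair, and that in massive theories in these dimensions it takes infinitely many values as the distance of the planes varies. In the chiral setting, Sopenko \cite{So} has recently obtained the central charge of a holomorphic theory as an index of its algebras of observables.

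Our theorem does not contain that of \cite{We}, which needs no particle structure and no interaction. Nor does it decide the chiral conjecture itself, which concerns a lightlike shift. Statements I and II do not use asymptotic completeness; in III it is a hypothesis.

\subsection{Recovering the vacuum and the transverse directions}

As in \cite{We}, we move observables far away with the translations of one model and bring them back with those of the other. As in \cite{SuWe}, we move them parallel to the planes. This preserves $\N$ and $\M$, and far away all normal states look like the vacuum. In the limit, the vacua and the modular groups of the two models are matched.

The difficulty is that an observable may come back spread over an ever larger transverse region, so that the limit is trivial. In \cite{We} compactness comes from the split property, which our inclusion does not have. We obtain it from the interaction instead. Two-particle scattering states can be built from opposite wedge algebras \cite{BBS,Du}, so their scalar products are preserved in the limit. But particles whose wave functions have spread out do not scatter. This forces the wave functions to stay concentrated, by an argument in the spirit of concentration-compactness \cite{Li}. The method of Coleman and Mandula \cite{CM} (see also \cite{GR}) then identifies the limit with a transverse Euclidean motion.

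\section{Preliminaries: axioms and scattering states}
\label{sec:prel}

A {\bf model} on $\RR^{1+d}$, $d\geq2$, consists of von Neumann algebras $\A(\O)$ on a separable Hilbert space $\H$, indexed by double cones, and a strongly continuous unitary representation $U$ of the connected Poincar\'e group. The algebra of any other open region is generated by those of the double cones inside it. An operator is {\bf local} if it belongs to the algebra of a bounded region. We write $\alpha_g={\rm Ad}\,U(g)$ and assume the first seven axioms of \cite{We}.
\begin{itemize}
\item[(1--3)] {\bf Isotony, locality} and {\bf covariance}.
\item[(4)] {\bf Positivity of energy}: the energy-momentum $P$ has its spectrum in the closed forward cone.
\item[(5)] {\bf Vacuum}: up to a phase there is exactly one translation invariant unit vector $\Omega$. Its state is denoted by $\omega$.
\item[(6)] {\bf Reeh--Schlieder property}: $\Omega$ is cyclic for each $\A(\O)$.
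\item[(7)] {\bf Bisognano--Wichmann property}: the modular group of a wedge algebra with respect to $\Omega$ is given by the boosts of the wedge, with the usual parametrization.
\end{itemize}
We use three standard consequences. Wedge algebras are factors. They satisfy $\A(\W)'=\A(\W')$, where $\W'$ is the opposite wedge. Finally, spatial translations tend weakly to the projection onto $\Omega$ at infinity. The split property is replaced by the following assumption.
\begin{itemize}
\item[(8)] {\bf One lightest particle}: for some $0<m<m'$, the spectrum of $P$ lies in the union of $\{0\}$, the shell of mass $m$ and the region of masses $\geq m'$. On the spectral subspace $\H_1$ of the shell, $U$ is the irreducible representation of spin zero.
\end{itemize}

Put $k=d-1$ and write points as $\xi=(\xi^0,\xi^1,y)$ with $y\in\RR^k$. We call $y$ {\bf transverse} and $(\xi^0,\xi^1)$ {\bf longitudinal}. Fix the wedge $\W=\{\xi^1>|\xi^0|\}$ and a vector $a=(0,a^1,0)$ with $a^1>0$, and set
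$$
\M=\A(\W),\qquad \N=\A(\W+a).
$$
These are the algebras of the introduction. Transverse translations preserve both. The boosts of $\W$ and $\W+a$ generate the connected Poincar\'e group $G$ of the longitudinal plane, which commutes with the transverse translations. Let $P_\parallel=(P^0,P^1)$ and $\mu=((P^0)^2-(P^1)^2)^{1/2}$. We identify
$$
\H_1=L^2(\RR,d\theta)\otimes L^2(\RR^k,dp),\qquad
(p^0,p^1)=\sqrt{m^2+|p|^2}\,(\cosh\theta,\sinh\theta),
$$
and write $f\phi$ for the vector $f(\theta)\phi(p)$. The boosts of $\W$ shift $\theta$, and $\tanh\theta$ is the velocity along the first axis.

We recall the Haag--Ruelle theory for non-overlapping velocities \cite{He1}, \cite[Ch.~5]{Ar}. A {\bf packet} is a function $F\in C_c^\infty(\RR^{1+d})$ whose support meets the spectrum of $P$ only in the mass shell. Without changing $F(P)$, we may shrink its support to a thin neighbourhood of the shell. Let $E=(m^2+(p^1)^2+|p|^2)^{1/2}$, and let $F_t$ be the Fourier transform of $Fe^{it(p^0-E)}$, normalized so that
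\begin{equation}
\label{HR}
x_t:=\int F_t(\xi)\alpha_\xi(x)\,d\xi\quad\text{satisfies}\quad x_t\Omega=F(P)x\Omega
\end{equation}
for every bounded $x$. The $L^1$-norm of $F_t$ is polynomially bounded in $t$. Its part outside any $\epsilon|t|$-neighbourhood of $\{t(1,\nabla E)\}$, with $\nabla E$ evaluated on the support of $F$, is $O(|t|^{-\infty})$. For local operators $x^{(i)}$ and packets with disjoint sets of velocities,
$$
x^{(1)}_t\cdots x^{(n)}_t\Omega=(\psi_1\times\dots\times\psi_n)^{\ex}+O(|t|^{-\infty}),\qquad \psi_i=x^{(i)}_t\Omega .
$$
Here $\ex=\out$ for $t\to+\infty$ and $\ex=\inn$ for $t\to-\infty$, and $\times$ is the product in the symmetric Fock space over $\H_1$. The maps $\Psi\mapsto\Psi^\ex$ extend to Poincar\'e covariant isometries of this Fock space into $\H$.

Every smooth, compactly supported wave function is a finite sum of vectors $F(P)x\Omega$, with $x$ local in $\M$ (or in $\M'$) and $F$ supported near the support of the wave function. Indeed, smearing local operators over the Lorentz group gives local operators with smooth wave functions, nonzero near any prescribed momentum. One translates them into the wedge and uses a partition of unity.

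The $S$-matrix is defined by $\<\Psi,S\Psi'\>=\<\Psi^\out,\Psi'^{\,\inn}\>$, and $S_2$ is its compression to the two-particle space. The model is {\bf interacting} if $S_2\neq1$. It is {\bf complete} if the incoming and outgoing states together span a dense subspace of $\H$; asymptotic completeness for this particle implies this.

We also need the cluster theorem \cite{Fr}: if $b$ commutes with all time translates of $x$ by at most $\delta$, then
\begin{equation}
\label{cluster}
|\omega(xb)-\omega(x)\omega(b)|\leq e^{-m\delta}\|x\|\|b\|.
\end{equation}

\section{On wedge inclusions}
\label{sec:incl}

In this section $(\A,U)$ and $(\tA,\tU)$ satisfy (1--7), possibly in different dimensions. They act on the same space $\H$ and have the same algebras $\M$ and $\N$, hence also the same $\M'$ and $\N'$. Objects of the second model carry a tilde. Choose transverse vectors $y_n$ and $\tilde y_n$ with $|\tilde y_n|\to\infty$, and put
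$$
V_n=U(-y_n)\tU(\tilde y_n),\qquad \gamma_n={\rm Ad}\,V_n .
$$
Each $\gamma_n$ preserves $\M$ and $\M'$. Let $\hat\H$ be the Banach space of bounded sequences in $\H$ modulo null sequences. Bounded sequences of operators act on it. We say that a linear map into $\hat\H$ is {\bf isometric} if the scalar products of representing sequences converge to the scalar product of the original vectors.

\begin{proposition}
\label{j}
There is an isometric map $j:\H\to\hat\H$ such that
$$
j\tO=(\Omega),\qquad jx=(\gamma_n(x))\,j\quad(x\in\M\cup\M'),\qquad j\tU(g)=U(g)j\quad(g\in G).
$$
\end{proposition}

\begin{proof}
Put $U_n=\tU(-\tilde y_n)$. Let $\W_1$ be a longitudinal translate of $\W$ or $\W'$, and let $x\in\tA(\W_1)$. Testing on $\tA(\W_1')\tO$, we see that
\begin{equation}
\label{weak}
U_n^*xU_n\to\tilde\omega(x)1\quad\text{weakly}.
\end{equation}
This applies in particular to every local operator $b$ of $\tA$. Hence $\iota(b\tO\otimes\zeta)=(bU_n\zeta)$ extends to an isometric map $\iota:\H\otimes\H\to\hat\H$. The same formula holds for all $b\in\tA(\W_1)$, because \eqref{weak} gives $\|(b-b_0)U_n\zeta\|\to\|(b-b_0)\tO\|\|\zeta\|$ for local $b_0\in\tA(\W_1)$. For $x\in\tA(\W_1)$ and $g\in G$ we get
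\begin{equation}
\label{iota}
x\,\iota=\iota(x\otimes1),\qquad (U_nxU_n^*)\,\iota=\iota(1\otimes x),\qquad \tU(g)\,\iota=\iota(\tU(g)\otimes\tU(g)).
\end{equation}
The first relation is checked with $b\in\tA(\W_1)$, the second with $b\in\tA(\W_1')$, and the third with local $b$.

Define $j\psi=(V_n)\,\iota(\psi\otimes\Omega)$. The first two assertions are immediate. Let $g$ be a boost of $\W_1=\W$ or $\W_1=\W+a$. By (7), $U(g)$ and $\tU(g)$ are modular unitaries of the same algebra $\tA(\W_1)$. Connes' cocycle theorem \cite[Thm.~VIII.3.3]{Ta} gives $U(g)=xx'\tU(g)$ with $x\in\tA(\W_1)$ and $x'\in\tA(\W_1)'$. Thus $U(g)V_n=V_n(U_nxx'U_n^*)\tU(g)$, and by \eqref{iota}
$$
U(g)j\psi=(V_n)\,\iota\bigl(\tU(g)\psi\otimes xx'\tU(g)\Omega\bigr)
=(V_n)\,\iota\bigl(\tU(g)\psi\otimes U(g)\Omega\bigr)=j\tU(g)\psi .
$$
These boosts generate $G$.
\end{proof}

From now on $(\psi_n)$ denotes a sequence representing $j\psi$. Suppose $j$ intertwines two bounded, strongly continuous families of operators. Then it also intertwines their integrals against an $L^1$-function: expand the squared norm of the difference in scalar products and use dominated convergence. In particular
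\begin{equation}
\label{calculus}
j\,h(\tilde P_\parallel)=h(P_\parallel)\,j
\end{equation}
for $h\in C_c^\infty(\RR^2)$. By approximation this holds for all bounded continuous $h$. Since the two models play symmetric roles, we obtain a first invariant.

\begin{corollary}
\label{gap}
The spectra of $P_\parallel$ and $\tilde P_\parallel$ coincide. In particular, the two models have the same mass gap.
\end{corollary}

If also $|y_n|\to\infty$, the construction applies to the sequence $V_n^*$ with the two models exchanged.

\begin{proposition}
\label{T}
Suppose $|y_n|\to\infty$. After passing to a subsequence, the weak limits
$$
T\psi=\lim\psi_n,\qquad \Phi(x)=\lim\gamma_n(x),\qquad \Phi'(x)=\lim\gamma_n^{-1}(x)
$$
exist for all $\psi\in\H$ and $x\in\M\cup\M'$. The operator $T$ is a contraction intertwining the two representations of $G$. The maps $\Phi,\Phi'$ are unital and completely positive on $\M$ and on $\M'$, and
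$$
Tx\tO=\Phi(x)\Omega,\qquad T^*x\Omega=\Phi'(x)\tO .
$$
The exchanged construction yields the operator $T^*$.
\end{proposition}

\begin{proof}
A diagonal argument gives $T$, and likewise an operator $T'$ for the exchanged construction. The sequence $\gamma_n(x)\Omega$ represents $jx\tO$, and $\Omega$ is cyclic for $\M$ and $\M'$. Hence $\Phi$ exists, and so does $\Phi'$. Everything is now clear except that $T'=T^*$.

Let $b,x,c\in\M$. By \eqref{iota}, the sequences $xU_nc\zeta$ and $(U_ncU_n^*)xU_n\zeta$ both represent $\iota(x\tO\otimes c\zeta)$. So $[\tilde\alpha_{\tilde y_n}(x),c]\to0$ strongly. In the same way $[\alpha_{y_n}(b),c]\to0$ strongly. Therefore every weak limit point of $c_n=\alpha_{y_n}(b^*)\tilde\alpha_{\tilde y_n}(x)$ is central in the factor $\M$, and $\omega(c_n)-\tilde\omega(c_n)\to0$. But
$$
\omega(c_n)=\omega(b^*\gamma_n(x))\to\<b\Omega,Tx\tO\>,\qquad
\tilde\omega(c_n)=\tilde\omega(\gamma_n^{-1}(b^*)x)\to\<T'b\Omega,x\tO\>.
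$$
Thus $T'=T^*$.
\end{proof}

At this stage $T$ may well have rank one. To exclude this we need the interaction.

\section{On two-particle scattering}
\label{sec:scatt}

In this section all models satisfy (1--8).

\subsection{Scattering states from wedge algebras}

The map $j$ knows nothing of transverse translations. We therefore need a description of scattering states that uses only wedge algebras and longitudinal translations, with uniform error bounds. The construction is the one of \cite{BBS,Du}.

Fix $v\in(-1,1)$. A wave function or a packet is {\bf fast} if it is supported where $\tanh\theta>v$, and {\bf slow} if it is supported where $\tanh\theta<v$. For $t\geq1$ put
$$
z_t^\pm=(t,vt\pm1,0),\qquad \R_t=\A(\W+z_t^+),\qquad \L_t=\A(\W'+z_t^-).
$$
Then $\R_t$ and $\L_{t'}$ commute when $|t-t'|\leq1$. A {\bf right family} for $\psi\in\H$ consists of operators $u_t\in\R_t$ such that, for some constants $C,C_1,C_2,\dots$,
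$$
\|u_t\|\leq Ct^C,\qquad \|u_t\Omega-\psi\|\leq C_Nt^{-N}\quad\text{for all }N .
$$
{\bf Left families} are defined in the same way with $\L_t$.

\begin{lemma}
\label{families}
Let $u_t$ be a right family for $\psi$ and $u'_t$ a left family for $\psi'$. Then $\psi\circ\psi':=\lim u_tu_t'\Omega=\lim u_t\psi'$ exists. For all $t\geq1$, $w\in\R_t$, $w'\in\L_t$ and $N$,
\begin{equation}
\label{compare}
\|ww'\Omega-\psi\circ\psi'\|\leq(\|w\|+Kt^K)\bigl(\|w\Omega-\psi\|+\|w'\Omega-\psi'\|+K_Nt^{-N}\bigr),
\end{equation}
where $K,K_N$ depend only on the constants of the two families. In particular, $\psi\circ\psi'$ does not depend on the families.
\end{lemma}

\begin{proof}
If $u'$ commutes with $u$ and $w$, then
$$
ww'\Omega-uu'\Omega=w(w'-u')\Omega+u'(w-u)\Omega .
$$
Applied to the two families at times differing by at most $1$, this shows that $u_tu'_t\Omega$ converges with error $O(t^{-\infty})$. Applied to $w,w'$ and $u_t,u'_t$, it then gives \eqref{compare}.
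\end{proof}

Call $\psi=F(P)x\Omega$ {\bf admissible} if $F$ is a fast packet and $x\in\M$. Restricting the integral in \eqref{HR} to $\W+z_t^+$ changes $x_t$ by $O(t^{-\infty})\|x\|$ in norm and yields a right family for $\psi$. We call it the {\bf standard family}. Its constants depend only on $F$, $v$ and a bound for $\|x\|$. Slow admissible vectors and their standard left families are defined likewise, with $x\in\M'$.

\begin{lemma}
\label{product}
Let $\psi$ be fast and admissible. If $\psi'$ is slow and admissible, then $\psi\circ\psi'=(\psi\times\psi')^\out$. If $\Psi$ is a product of slow, smooth, compactly supported wave functions with disjoint ranges of $\theta$, then $\Psi^\out$ has a left family and $\psi\circ\Psi^\out=(\psi\times\Psi)^\out$.
\end{lemma}

\begin{proof}
A left family for $\Psi^\out$ is obtained from sums of products of standard left families of local operators. If all operators involved are local, the claims are the Haag--Ruelle theorem. In general, Kaplansky's theorem approximates $x\in\M$ strongly by a sequence of local operators in $\M$ of no larger norm, and the same holds in $\M'$. For fixed $t$ the standard families converge strongly, and the error in \eqref{compare} is uniform along the approximation. So the identities pass to the limit.
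\end{proof}

Both lemmas have incoming versions, with $t\leq-1$. There the slow particle is created from $\M$ and the fast ones from $\M'$. We use these without further comment.

\subsection{The transverse scattering operator}

Let $f,g\in C_c^\infty(\RR)$ be unit vectors, with the support of $f$ strictly to the right of that of $g$. Define a bounded operator $X=X_{fg}$ on $L^2(\RR^k)\otimes L^2(\RR^k)$ by
\begin{equation}
\label{X}
\<\phi_1\otimes\phi_2,X\,\psi_1\otimes\psi_2\>=
\<(f\phi_1\times g\phi_2)^\out,(f\psi_1\times g\psi_2)^\inn\>-\<\phi_1,\psi_1\>\<\phi_2,\psi_2\>.
\end{equation}
It commutes with the total transverse momentum. The next lemma is a form of the cluster property of the $S$-matrix \cite{He2}.

\begin{lemma}
\label{kernel}
The kernel of $X$ is $\delta(p_1'+p_2'-p_1-p_2)\,\kappa(p_1',p_2';p_1,p_2)$, where $\kappa$ is a smooth function on the subspace $\Sigma=\{p_1'+p_2'=p_1+p_2\}$.
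\end{lemma}

\begin{proof}
Take $\phi_1,\phi_2,\psi_1,\psi_2\in C_c^\infty(\RR^k)$ and translate them by $y_1,\dots,y_4$. The Fourier transform of \eqref{X} in these variables is the kernel of $X$ multiplied by the four test functions. So it suffices to show that \eqref{X} is $O(D^{-\infty})$, where $D$ is the diameter of $\{y_1,\dots,y_4\}$.

By multilinearity we may suppose that each of the four one-particle vectors is admissible and created by a local operator. Transverse translations preserve $\M$ and $\M'$, so Lemmas \ref{families} and \ref{product} apply uniformly in the $y_i$. We may also cut $F_{\pm t}$ off at $|\xi|\leq2t$. Up to errors $O(t^{-\infty})$, the four one-particle vectors are then $x_1\Omega,\dots,x_4\Omega$, and the two scattering states are $x_1x_2\Omega$ and $x_3x_4\Omega$. Here $x_i$ has polynomially bounded norm and is localized within a distance ${\rm const}\cdot t$ of $y_i$.

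The points $y_i$ fall into two groups at distance at least $D/3$. Let $t$ be a small fixed multiple of $D$. By \eqref{cluster}, $\omega(x_2^*x_1^*x_3x_4)$ factorizes over the two groups up to $O(D^{-\infty})$. If the groups are $\{1,3\}$ and $\{2,4\}$, we get the term subtracted in \eqref{X}. In all other cases that term is $O(D^{-\infty})$, and so is one of the two factors. Indeed, one-particle and two-particle states are orthogonal to $\Omega$, and fast vectors are orthogonal to slow ones.
\end{proof}

We note three consequences. Let $B_r\subset\RR^k$ be the open ball of radius $r$ about $0$, and let $X_r$ be the compression of $X$ to $L^2(B_r)\otimes L^2(B_r)$. Estimating the kernel at fixed total momentum gives
\begin{equation}
\label{upper}
\|X_\epsilon\|\leq C\epsilon^k(|\kappa(0)|+\epsilon)\qquad(\epsilon\leq1).
\end{equation}
Next, let $\phi\geq0$ be a smooth unit vector supported in $B_1$, and put $\phi_\epsilon=\epsilon^{-k/2}\phi((\,\cdot\,-p)/\epsilon)$. Then, for some $c>0$,
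\begin{equation}
\label{lower}
\<\phi_\epsilon\otimes\phi_\epsilon,X\,\phi_\epsilon\otimes\phi_\epsilon\>=\epsilon^k\bigl(c\,\kappa(p,p;p,p)+o(1)\bigr).
\end{equation}
Finally, for functions supported in a fixed ball, \eqref{X} equals
\begin{equation}
\label{position}
\int K(y_1-y_4,y_2-y_4,y_3-y_4)\,\overline{\check\phi_1(y_1)\check\phi_2(y_2)}\,\check\psi_1(y_3)\check\psi_2(y_4)\,dy_1\cdots dy_4 ,
\end{equation}
where $K$ is a Schwartz function and the check denotes the inverse Fourier transform.

The following is a version of the optical theorem.

\begin{lemma}
\label{optical}
If the model is interacting, then for each $p\in\RR^k$ there are $f,g$ such that $\kappa(p,p;p,p)\neq0$.
\end{lemma}

\begin{proof}
Decompose the two-particle space over the total momentum $Q$, and put $s=Q^2$. The fibres consist of the even functions on the sphere of directions in the rest frame. They are multiplicity free under ${\rm SO}(d)$. Since $S_2\neq1$ is a Poincar\'e invariant contraction, we have
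$$
1-{\rm Re}\,S_2\geq c\,1_I(s)\,\Pi .
$$
Here $c>0$, the set $I\subset(4m^2,\infty)$ has positive measure, and $\Pi$ is the projection onto one partial wave. The kernel of $\Pi$ on the sphere is continuous, even, and equal to a positive constant on the diagonal.

When $p_1=p_2=p$ we have $s=4m^2+2(m^2+|p|^2)(\cosh(\theta_1-\theta_2)-1)$. This takes every value above $4m^2$, with nonzero derivative, as $\theta_1-\theta_2$ runs over $(0,\infty)$. So we can choose $f,g\geq0$ such that $\iint1_I(s)f(\theta_1)g(\theta_2)\,d\theta_1d\theta_2$ is positive at $p_1=p_2=p$. This integral is continuous in $(p_1,p_2)$.

Let $\Psi=f\phi_\epsilon\times g\phi_\epsilon$. The integral of $\Psi$ over $\{s\in I\}$ is at least ${\rm const}\cdot\epsilon^k$. In each fibre, $\Psi$ restricts to a nonnegative function $\Psi_Q$ supported in two antipodal caps of radius $O(\epsilon)$. For small $\epsilon$, therefore, $\|\Pi\Psi_Q\|^2\geq{\rm const}\cdot(\int\Psi_Q)^2$. The relevant $Q$ fill a set of volume $O(\epsilon^k)$. By the Cauchy--Schwarz inequality in $Q$,
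$$
-{\rm Re}\<\phi_\epsilon\otimes\phi_\epsilon,X\phi_\epsilon\otimes\phi_\epsilon\>
=\<\Psi,(1-{\rm Re}\,S_2)\Psi\>\geq{\rm const}\cdot\epsilon^{2k}/\epsilon^k ,
$$
with a positive constant. Now compare with \eqref{lower}.
\end{proof}

\subsection{Two rigidity lemmas}

The first lemma adapts the opening step of the argument of Coleman and Mandula \cite{CM}.

\begin{lemma}
\label{CM}
Suppose $\kappa$ has no zero on $\Sigma\cap B_r^4$. Let $c$ be a bounded operator on $L^2(B_r)$ that commutes with $|p|$.
\begin{itemize}
\item[(i)] If $(c\otimes1-1\otimes c)X_r=0$, then $c$ is a scalar.
\item[(ii)] If $c\otimes1+1\otimes c$ commutes with $X_r$, then $c$ is multiplication by an affine function.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that in both cases $c$ is a multiplication operator. Let $p\neq p'$ be points of $B_r$ and put $q=p'-p$. Choose $p_1,p_2,p_2'\in B_r$ with $p_1+p_2-p_2'=p$, all three outside the two hyperplanes $\{u:|u\pm q|=|u|\}$.

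Average the translates of $c$ against a Schwartz function, so as to multiply the distribution kernel $c(u',u)$ by $h(u'-u)$. Here $h$ is smooth, equals $1$ near $q$, and is supported close to $q$. The resulting operator $c_h$ satisfies the same hypotheses as $c$. It changes the momentum by approximately $q$ while preserving its length. Hence $c_h$ and $c_h^*$ annihilate all functions $\psi_1,\psi_2,\phi_2$ supported close to $p_1,p_2,p_2'$, respectively. For such functions and arbitrary $\phi$, either hypothesis reduces to
$$
\<c_h^*\phi\otimes\phi_2,X_r\,\psi_1\otimes\psi_2\>=0 .
$$
As $\kappa\neq0$, the function $c_h^*\phi$ vanishes on a neighbourhood of $p$ that is independent of $\phi$. So the kernel of $c$ vanishes near $(p',p)$. A bounded operator whose kernel is supported on the diagonal is multiplication by a function $c(p)$.

In case (i) we now have $c(p_1')=c(p_2')$ almost everywhere. In case (ii) we have $c(p_1+q)+c(p_2-q)=c(p_1)+c(p_2)$ almost everywhere. Differentiating in $q$, in the sense of distributions, shows that $\nabla c$ is constant.
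\end{proof}

\begin{lemma}
\label{phase}
Let two interacting models have the same $m$ and $d$. Suppose that $\tilde S_2=(\chi\otimes\chi)^*S_2(\chi\otimes\chi)$, where $\chi$ is a measurable function of modulus one of the transverse momentum. Then $\chi(p)=e^{i(c+b\cdot p)}$ for some $c\in\RR$ and $b\in\RR^k$.
\end{lemma}

\begin{proof}
Fix $p$, and choose $f,g$ with $\tilde\kappa\neq0$ near $(p,p;p,p)$. We have $|\kappa|=|\tilde\kappa|$, and for almost all $(p_1,p_2,q)$ near $(p,p,0)$,
$$
\overline{\chi(p_1+q)}=\overline{\chi(p_1)}\;\frac{\tilde\kappa}{\kappa}(p_1+q,p_2-q;p_1,p_2)\;\chi(p_2-q)\overline{\chi(p_2)} .
$$
Fix a generic $p_2$ and integrate against a test function of $q$. The left side becomes a smooth function of $p_1$. So does the coefficient of $\overline{\chi(p_1)}$, and for a suitable test function it is nonzero at $p_1=p$. Thus $\chi$ is smooth, and $\chi=e^{ih}$ with $h$ smooth and real.

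Put $p^+=p^0+p^1$. For $b\in\RR^k$ there is a Lorentz transformation that fixes $p^+$ and sends $p$ to $p+p^+b$. Both $S_2$ and $\tilde S_2$ are invariant under it. Hence $\tilde S_2$ commutes with $\chi_b\otimes\chi_b$, where $\chi_b=\chi(p+p^+b)/\chi(p)$. Differentiating at $b=0$, we find that
$$
p_1'^+\nabla h(p_1')+p_2'^+\nabla h(p_2')=p_1^+\nabla h(p_1)+p_2^+\nabla h(p_2)
$$
on the support of the distribution kernel of $\tilde S_2-1$. Also $p_1'^++p_2'^+=p_1^++p_2^+$ there.

For small $q$ we have $\tilde\kappa(p+q,p-q;p,p)\neq0$. So this support contains a point with these transverse momenta and with $\theta_1'\in{\rm supp}\,f$, $\theta_2'\in{\rm supp}\,g$. At that point
$$
p_1'^+\bigl(\nabla h(p+q)-\nabla h(p)\bigr)+p_2'^+\bigl(\nabla h(p-q)-\nabla h(p)\bigr)=0 .
$$
As $q\to0$, the numbers $p_i'^+$ stay bounded and $p_1'^+-p_2'^+$ stays away from zero. So the Hessian of $h$ vanishes at $p$, and $p$ was arbitrary.
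\end{proof}

\section{Equivalence of models}
\label{sec:main}

For $\varrho\in{\rm O}(k)$, acting on the transverse coordinates, put
$$
\A^\varrho(\O)=\A(\varrho\O),\qquad U^\varrho(g)=U(\varrho g\varrho^{-1}).
$$
This model has the same $\M$, $\N$, $\Omega$ and representation of $G$ as $(\A,U)$. If $\det\varrho=1$, it is equivalent to $(\A,U)$. Otherwise we call it the {\bf mirror image} of $(\A,U)$. So the subfactor can determine a model at best up to its mirror image.

\begin{theorem}
\label{main}
Let $(\A,U)$ and $(\tA,\tU)$ be models satisfying (1--8) on Minkowski spaces of dimensions $d+1\geq3$ and $\tilde d+1\geq3$. Suppose that for one vector $a=(0,a^1,0)$, $a^1>0$, there is a unitary $V$ with
$$
V\tA(\W)V^*=\A(\W),\qquad V\tA(\W+a)V^*=\A(\W+a).
$$
Then $m=\tilde m$, and if one of the models is interacting, so is the other. In that case $d=\tilde d$, and the following hold after possibly replacing $(\A,U)$ by its mirror image.
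\begin{itemize}
\item[(a)] The $S$-matrices coincide: $S=\tilde S$ under a Poincar\'e covariant identification of the one-particle spaces.
\item[(b)] If both models are complete, there is a unitary $T$ such that
$$
T\tO=\Omega,\qquad T\tU(g)T^*=U(g),\qquad T\tA(\W_1)T^*=\A(\W_1)
$$
for all elements $g$ of the connected Poincar\'e group and all wedges $\W_1$.
\end{itemize}
\end{theorem}

In case (b), $T$ identifies the dual nets $\O\mapsto\bigcap_{\W_1\supset\O}\A(\W_1)$. Under Haag duality these are the original nets. Since wedge algebras act in standard form, the hypothesis says just that the two subfactors are isomorphic.

\begin{proof}
We may assume $V=1$ and use Section \ref{sec:incl}. By Corollary \ref{gap}, $m=\tilde m$. Choose one $m'$ that works for both models, and put $r_0=(m'^2-m^2)^{1/2}$. In either model the spectral subspace for $0<\mu<m'$ is $L^2(\RR)\otimes L^2(B_{r_0})\subset\H_1$. We call a wave function {\bf low} if it has compact support in $\RR\times B_{r_0}$. By \eqref{calculus}, $j$ takes low vectors to sequences of low vectors, and it respects the properties of being fast or slow.

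\medskip\noindent
\emph{Step 1: two-particle states are transported.}
Let $\psi,\phi\in\tilde\H_1$ be low, one fast and the other slow. We claim that
\begin{equation}
\label{transport}
j(\psi\times\phi)^\ex=\bigl((\psi_n\times\phi_n)^\ex\bigr).
\end{equation}
Moreover, suppose we are in the situation of Proposition \ref{T}. Let $\eta\in\H_1$ be low, with one of $\eta,\phi$ fast and the other slow. Then for all $\Psi\in\H$,
\begin{equation}
\label{mixed}
\lim_n\<(\eta\times\phi_n)^\ex,\Psi_n\>=\<(T^*\eta\times\phi)^\ex,\Psi\>.
\end{equation}

We treat $\ex=\out$ with $\phi$ slow; the other cases are the same. By continuity we may suppose that
$$
\psi=F(\tilde P_\parallel)x\tO,\qquad \phi=F'(\tilde P_\parallel)x'\tO,\qquad x\in\M,\ x'\in\M'.
$$
Here $F,F'$ are smooth, with compact supports in $\{0<\mu<m'\}$, and are fast and slow respectively. On the spectrum of either model they agree with packets. We may take $\psi_n=F(P_\parallel)\gamma_n(x)\Omega$ and $\phi_n=F'(P_\parallel)\gamma_n(x')\Omega$. These vectors are admissible, and the constants of their standard families do not depend on $n$.

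Let $\tilde u_t,\tilde u'_t$ be the standard families of $\psi,\phi$ in $\tA$, and put
$$
w_{t,n}=\alpha_{z_t^+}\gamma_n\tilde\alpha_{-z_t^+}(\tilde u_t)\in\R_t,\qquad
w'_{t,n}=\alpha_{z_t^-}\gamma_n\tilde\alpha_{-z_t^-}(\tilde u'_t)\in\L_t .
$$
By Proposition \ref{j}, $j$ intertwines $\tilde u_t$ with $(w_{t,n})$, and $\tilde u'_t$ with $(w'_{t,n})$; the same holds for the adjoints. In particular $\|w_{t,n}\Omega-\psi_n\|\to\|\tilde u_t\tO-\psi\|$, and similarly for $\phi$. Now \eqref{compare} and Lemma \ref{product} give
$$
\limsup_n\|w_{t,n}w'_{t,n}\Omega-(\psi_n\times\phi_n)^\out\|=O(t^{-\infty}).
$$
The sequence $w_{t,n}w'_{t,n}\Omega$ represents $j\tilde u_t\tilde u'_t\tO$. Letting $t\to\infty$ proves \eqref{transport}.

For \eqref{mixed} we may suppose $\eta=F(P_\parallel)b\Omega$ with $b\in\M$. Let $u_t$ be its standard family in $\A$. As before, $(\eta\times\phi_n)^\out$ can be replaced by $w'_{t,n}u_t\Omega$, with an error $O(t^{-\infty})$ in the limit $n\to\infty$. Next,
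$$
\<w'_{t,n}u_t\Omega,\Psi_n\>=\<u_t\Omega,w'^{\,*}_{t,n}\Psi_n\>\longrightarrow\<u_t\Omega,T\tilde u_t'^{\,*}\Psi\>=\<\tilde u'_tT^*u_t\Omega,\Psi\>.
$$
We have $T^*u_t\Omega=\tilde w_t\tO$ with $\tilde w_t=\tilde\alpha_{z_t^+}\Phi'\alpha_{-z_t^+}(u_t)$. This is a right family for the admissible vector $T^*\eta=F(\tilde P_\parallel)\Phi'(b)\tO$. Hence $\tilde u'_t\tilde w_t\tO\to(T^*\eta\times\phi)^\out$, which proves \eqref{mixed}.

\medskip\noindent
\emph{Step 2: interaction and dimension.}
Let $h$ be a continuous function with compact support in $(0,m')$. The map $j$ intertwines the boosts and the operators $h(\mu)e^{i\sigma\theta}$, $\sigma\in\RR$. So it intertwines the integrals of their products against Schwartz functions. These include $|f\>\<f'|\otimes h(\mu)$ for all $f,f'\in C_c^\infty(\RR)$. Consequently, for $\phi$ with compact support in $B_r$, $r\leq r_0$, there is a sequence $\phi_n\in L^2(B_r)$ such that
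$$
j(f\phi)=(f\phi_n)\quad\text{for all }f .
$$
Taking scalar products of outgoing and incoming states in \eqref{transport}, we get
\begin{equation}
\label{form}
\<\phi\otimes\phi,\tX\,\phi\otimes\phi\>=\lim_n\<\phi_n\otimes\phi_n,X\,\phi_n\otimes\phi_n\>.
\end{equation}

Suppose that $\tA$ is interacting, and choose $f,g$ with $\tilde\kappa(0)\neq0$ by Lemma \ref{optical}. Then \eqref{upper}, \eqref{lower} and \eqref{form} give, for small $\epsilon$,
$$
0<c\,\epsilon^{\tilde k}\leq\|X_\epsilon\|\leq C\epsilon^k(|\kappa(0)|+\epsilon).
$$
So $\A$ is interacting and $k\leq\tilde k$. By symmetry $k=\tilde k$, and then $\kappa(0)\neq0$ as well. Keep these $f,g$, and fix $r<r_0$ so small that $\kappa$ and $\tilde\kappa$ have no zero on $\Sigma\cap B_r^4$.

\medskip\noindent
\emph{Step 3: concentration.}
Start with $y_n=0$. Choose $\phi$ with compact support in $B_r$ for which \eqref{form} is nonzero. By \eqref{position} and H\"older's inequality,
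$$
|\<\phi_n\otimes\phi_n,X\phi_n\otimes\phi_n\>|\leq C\|\check\phi_n\|_4^4\leq C\|\check\phi_n\|_\infty^2\|\check\phi_n\|_2^2 .
$$
So $\|\check\phi_n\|_\infty$ stays away from zero. Changing $y_n$ translates $\check\phi_n$, so we can choose the $y_n$ such that $|\check\phi_n(0)|\geq c>0$ for large $n$. Evaluation of $\check\phi$ at a point is a bounded functional on $L^2(B_r)$. Hence $\phi_n$ has no weakly null subsequence.

It follows that $|y_n|\to\infty$. Indeed, along a convergent subsequence of $y_n$, \eqref{weak} would give $\gamma_n(x)\to\tilde\omega(x)1$ weakly for $x\in\M$. Then $\psi_n\to0$ weakly for all $\psi\perp\tO$, a contradiction.

Thus Proposition \ref{T} applies. Since $T$ intertwines $G$, it acts on $L^2(\RR)\otimes L^2(B_r)$ as $1\otimes Z$, where $Z$ commutes with $|p|$. We have $Z\phi=\lim\phi_n$ weakly, so $Z\neq0$.

\medskip\noindent
\emph{Step 4: $Z$ is unitary and respects the translations.}
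Let $\eta,\phi,\psi_1,\psi_2\in C_c^\infty(B_r)$. Apply \eqref{mixed} to $f\eta$, $g\phi$ and $\Psi=(f\psi_1\times g\psi_2)^\inn$, with $\ex=\out$, and represent $j\Psi$ by \eqref{transport}. The terms subtracted in \eqref{X} have the same limit on both sides, and we are left with
$$
\lim_n\<\eta\otimes\phi_n,X\,\psi_{1,n}\otimes\psi_{2,n}\>=\<Z^*\eta\otimes\phi,\tX\,\psi_1\otimes\psi_2\>.
$$
In \eqref{position}, $\check\eta$ is integrable, while the other three functions are uniformly bounded and converge pointwise. So the left side equals $\<\eta\otimes Z\phi,X\,Z\psi_1\otimes Z\psi_2\>$. The same argument applies when the fixed vector is the slow one. Thus
$$
(Z\otimes1)\tX_r=(1\otimes Z^*)X_r(Z\otimes Z),\qquad
(1\otimes Z)\tX_r=(Z^*\otimes1)X_r(Z\otimes Z),
$$
and therefore
\begin{equation}
\label{key}
(Z^*Z\otimes1)\tX_r=(Z\otimes Z)^*X_r(Z\otimes Z)=(1\otimes Z^*Z)\tX_r .
\end{equation}
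By Lemma \ref{CM}(i), $Z^*Z=\lambda$ is a positive scalar. Exchanging the models replaces $Z$ by $Z^*$, so $ZZ^*$ is a scalar too, and $\lambda^{-1/2}Z$ is unitary. Now \eqref{key} gives $\|\tX_r\|=\lambda\|X_r\|$, and its exchanged version gives $\|X_r\|=\lambda\|\tX_r\|$. Hence $\lambda=1$. So $Z$ is unitary and $Z\otimes Z$ intertwines $\tX_r$ with $X_r$.

The components of $ZpZ^*$ now satisfy the hypothesis of Lemma \ref{CM}(ii). So they are real affine functions of $p$. The sum of their squares is $Z|p|^2Z^*=|p|^2$, which forces $ZpZ^*$ to be an orthogonal transform of $p$. We replace $\A$ by a suitable $\A^\varrho$, keeping $T$, $\Phi$ and $\Phi'$. Then $T$ is isometric and intertwines all translations on $L^2(\RR)\otimes L^2(B_r)$.

\medskip\noindent
\emph{Step 5: extension to all momenta.}
Let $\H_0$ be the space of all $\zeta$ such that $\|T\zeta\|=\|\zeta\|$ and $T\tU(y)\zeta=U(y)T\zeta$ for all transverse $y$. It is the common fixed space of the contractions
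$$
C_y=T^*U(-y)T\tU(y).
$$
The projection $e$ onto $\H_0$ commutes with $\tU(G)$ and with all translations of $\tA$, and $T$ intertwines all translations on $\H_0$.

For $x\in\M\cup\M'$ we have $C_yx\tO=\Phi'\alpha_{-y}\Phi\tilde\alpha_y(x)\tO$. The maps $\Phi'\alpha_{-y}\Phi\tilde\alpha_y$ are unital, completely positive and preserve $\tilde\omega$. By the mean ergodic theorem \cite{AB}, $e$ lies in the strongly closed convex hull of the semigroup generated by the $C_y$. So for $x$ in $\M$ (or in $\M'$) there is an operator $\E(x)$ in $\M$ (or in $\M'$) with $ex\tO=\E(x)\tO$.

Let $\M_0=\{x\in\M:x\tO\in\H_0\}$. This is the common fixed set in $\M$ of the above maps. Since $\tilde\omega$ is faithful, the Schwarz inequality shows that $\M_0$ is a $*$-algebra. As $\M_0\tO$ is dense in $\H_0$, it commutes with $e$. For $x\in\M_0$ we have $\|\Phi(x)\Omega\|=\|x\tO\|$, and the same holds for $x^*$. So $x$ is in the multiplicative domain of $\Phi$, and $Tx=\Phi(x)T$.

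Let $\tilde u_t$ be the standard family built from $x\in\M_0$ and a packet $F$. Let $u_t$ be the one built in $\A$ from $\Phi(x)$ and $F$. By what was just shown,
\begin{equation}
\label{module}
\tilde u_te=e\tilde u_t,\qquad T\tilde u_t\zeta=u_tT\zeta\quad(\zeta\in\H_0).
\end{equation}

On $\tilde\H_1$, $e$ is multiplication by the indicator function of a set $D\subset\RR^k$ of transverse momenta, and $D\supset B_r$. Thanks to $\E$, admissible vectors are dense in the fast and slow parts of both $e\tilde\H_1$ and $(1-e)\tilde\H_1$. Write two-particle states as $\lim\tilde u_t\psi'$, as in Lemma \ref{families}. By \eqref{module}, an incoming state with both particles in $e\tilde\H_1$ lies in $\H_0$. An outgoing state with the fast particle in $e\tilde\H_1$ and the slow one in $(1-e)\tilde\H_1$ is orthogonal to $\H_0$. So for every choice of $f,g$,
\begin{equation}
\label{closed}
\tilde\kappa(p_1',p_2';p_1,p_2)=0\quad\text{for almost all points of $\Sigma$ with }p_1,p_2,p_1'\in D,\ p_2'\notin D .
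\end{equation}

Suppose that $D$ contains $B_\rho$ up to a null set, and let $|p|=\rho$. By Lemma \ref{optical}, choose $f,g$ with $\tilde\kappa\neq0$ near $(p,p;p,p)$. For small $\delta>0$, let $p_1,p_2$ vary near $(1-\delta)p$ and $p_1'$ near $(1-2\delta)p$. Then $p_2'=p_1+p_2-p_1'$ sweeps out a neighbourhood of $p$. By \eqref{closed}, almost all of this neighbourhood lies in $D$. Since the sphere is compact, $D$ contains a larger ball. Hence $D=\RR^k$ up to a null set, that is, $\tilde\H_1\subset\H_0$.

\medskip\noindent
\emph{Step 6: conclusion.}
On $\tilde\H_1$, the operator $T$ is now an isometry intertwining all translations and the boosts of $\W$. So it maps $\tilde\H_1$ onto $\H_1$, and it is multiplication by a function $\chi(p)$ of modulus one. It takes the admissible vector $F(\tilde P)\E(x)\tO$ to the admissible vector $F(P)\Phi(\E(x))\Omega$. By \eqref{module} and Lemma \ref{product}, two-particle scattering states lie in $\H_0$ and
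$$
T(\psi\times\phi)^\ex=(\chi\psi\times\chi\phi)^\ex .
$$
Thus $\tilde S_2=(\chi\otimes\chi)^*S_2(\chi\otimes\chi)$, and Lemma \ref{phase} applies. We compose $T$ and $\Phi$ with a transverse translation, and adjust the identification of $\H_1$ with $L^2$ by a constant phase. Then $\chi=1$.

We claim that for every vector $\Psi$ of the Fock space, the state $\Psi^\ex$ of $\tA$ lies in $\H_0$ and is mapped by $T$ to the state $\Psi^\ex$ of $\A$. It suffices to consider products of smooth, compactly supported wave functions with disjoint ranges of $\theta$, since these are total. We use induction on the number of particles. For $\ex=\out$, write the product as $\psi\times\Psi$, where $\psi$ is the fastest particle, and choose $v$ such that $\psi$ is fast and the others are slow. By continuity we may replace $\psi$ by $F(\tilde P)x\tO$ with $x\in\M_0$. Then Lemma \ref{product} and \eqref{module} show that $(\psi\times\Psi)^\out=\lim\tilde u_t\Psi^\out$ lies in $\H_0$, and that
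$$
T(\psi\times\Psi)^\out=\lim_t u_t\,T\Psi^\out=(\psi\times\Psi)^\out ,
$$
where the last state is that of $\A$. For $\ex=\inn$ one splits off the slowest particle instead. Since $T$ is isometric on $\H_0$, this proves (a).

Suppose that both models are complete. Then $\H_0=\H$ and $T$ is unitary. It intertwines the Poincar\'e representations, because it does so on incoming and on outgoing states. Moreover $\M_0=\M$, so $T\M T^*=\Phi(\M)\subset\M$. The multiplicative domain argument applies to $\M'$ as well and gives $T\M'T^*\subset\M'$. Hence $T\M T^*=\M$. For $d\geq2$ the connected Poincar\'e group acts transitively on wedges, and (b) follows.
\end{proof}

\section{The free and the two-dimensional case}
\label{sec:limits}

Neither the interaction nor the transverse directions can be dispensed with.

\begin{proposition}
The free scalar fields of mass $m$ in all spacetime dimensions $d+1\geq4$ have isomorphic inclusions $\N\subset\M$. The same inclusion arises from any finite number of such fields.
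\end{proposition}

\begin{proof}
For $k\geq2$, separation of variables shows that the negative Laplacian on real-valued $L^2(\RR^k)$ is orthogonally equivalent to multiplication by the variable on $L^2(\RR_+)\otimes\ell^2$. The same holds for a finite direct sum of copies. Tensor such an equivalence with the identity of $L^2(\RR,d\theta)$. We get a unitary between the one-particle spaces that intertwines $G$. It also intertwines the modular conjugations of $\W$, which are given by complex conjugation in the variables $(\theta,y)$. So it preserves the standard subspaces of $\W$ and $\W+a$. Its second quantization is the required unitary.
\end{proof}

In two spacetime dimensions, the inclusions $\A(\W+a)\subset\A(\W)$ are split for all $a^1>0$, both for the massive free field \cite{BL} and for the Ising model, whose two-particle $S$-matrix is $-1$ \cite{Le}. In these models $\N$ and $\M'$ are therefore hyperfinite type III$_1$ factors acting on the two sides of a tensor product decomposition of $\H$. By uniqueness of that factor \cite{Ha}, all these inclusions are isomorphic. So in two dimensions the subfactor determines neither the mass nor the $S$-matrix.

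Two questions remain open here. One is the extension of Theorem \ref{main} to several species of particles and to spin. The other concerns a lightlike vector $a$, for which $\N\subset\M$ is a half-sided modular inclusion. Proposition \ref{j} then recovers the boosts and only one lightlike translation, which is not enough for our construction of scattering states.

\end{document}
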